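\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\small

\title{\bf Wet-part doubling along lines for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
For a log-concave probability measure $\mu$ on $\R^n$, $n\gr2$, let $w_\mu(t)$ be the measure of the set of points of half-space depth at most $t$. We give a short elementary proof of the inequality
$$w_\mu(\lambda t)\ls C^n\lambda\left(1+\frac{\log\lambda}{n-1}\right)^{n-1}w_\mu(t),\qquad \lambda>1,$$
of Giannopoulos and Pafis, with $C=e^5$. In fact, the inequality holds separately on every line. The proof rotates one half-space, and uses only Pr\'ekopa's theorem, the separation of a point from a convex set, and the intermediate value theorem. For the uniform measure on a convex body, the same argument gives the factor $32n^2\lambda$.
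\end{abstract}

\section{Introduction}\label{sec:introduction}

The caps of relative volume at most $t$ of a convex body $K$ in $\R^n$ fill out a region called the wet part of $K$. Write $w_K(t)$ for its relative volume. B\'ar\'any and Larman \cite{BL} showed that the convex hull of $N$ independent uniform points of $K$ misses, on average, a proportion of $K$ of order $w_K(1/N)$. One ingredient of their proof is the comparison
\begin{equation}\label{eq:BL}
w_K(\lambda t)\ls C_n\lambda^n w_K(t),
\end{equation}
valid for $\lambda\gr1$ and small $t$; see \cite[Theorem~7]{BL}.

For a probability measure $\mu$ on $\R^n$, caps are replaced by half-spaces. The half-space depth of Tukey \cite{Tukey} is
$$q_\mu(x)=\inf\{\mu(H):H\text{ is a closed half-space and }x\in H\},$$
and one sets
$$W_\mu(t)=\{x:q_\mu(x)\ls t\},\qquad w_\mu(t)=\mu(W_\mu(t)).$$
The survey \cite{NSW} explains how these notions relate to floating bodies. B\'ar\'any, Fradelizi, Goaoc, Hubard and Rote \cite{BFGHR} observed that nothing like \eqref{eq:BL} holds for general measures, and asked about the log-concave case. Giannopoulos and Pafis settled the question in \cite[Theorem~1.1]{GP}. We state their theorem with the explicit constants that our proof gives.

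\begin{theorem}[Giannopoulos--Pafis]\label{th:main}
Let $n\gr2$ and let $\mu$ be a log-concave probability measure on $\R^n$. For all $\lambda>1$ and $t>0$,
\begin{equation}\label{eq:main}
w_\mu(\lambda t)\ls e^{5n}\lambda\left(1+\frac{\log\lambda}{n-1}\right)^{n-1}w_\mu(t).
\end{equation}
Hence, if $0<\varepsilon\ls1$,
\begin{equation}\label{eq:epsilon}
w_\mu(\lambda t)\ls e^{5n}\varepsilon^{-(n-1)}\lambda^{1+\varepsilon}w_\mu(t),
\end{equation}
and $w_\mu(\lambda t)\ls A_\varepsilon^n\lambda^{1+\varepsilon}w_\mu(t)$ for every $\varepsilon>0$, where $A_\varepsilon=e^5/\min\{\varepsilon,1\}$.
\end{theorem}

Pafis \cite{Pafis-random} used this result, together with the covering theorems of \cite{Pafis-covering}, to find the order of the expected missing measure and of the expected face numbers of log-concave random polytopes. An example in \cite[Theorem~1.2]{GP}, which we do not revisit, shows that the factor in \eqref{eq:main} cannot be lowered to $C_n\lambda$.

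The only earlier proof of Theorem~\ref{th:main} that we know is the one in \cite{GP}. It starts from a two-sided estimate of $q_\mu$ in terms of the Cram\'er transform, and rewrites $\mu$ in polar coordinates on the space of exponential tilts. The resulting densities are compared along rays by means of third moment estimates, relative entropy, covariance determinants and the slicing theorem of Klartag and Lehec \cite{KL}.

The purpose of this note is to give a proof that needs none of these tools. We also compare one-dimensional measures, but we take them on parallel lines in the original space. Let $f$ be the density of $\mu$, and write points as $(y,s)\in\R^{n-1}\times\R$. The mass of a Borel set $A$ on the vertical line over $y$ is
$$\mu_y(A)=\int_{\{s:\,(y,s)\in A\}}f(y,s)\,ds.$$
Inequality \eqref{eq:main} is the integral over $y$ of the following stronger statement.

\begin{theorem}\label{th:line}
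Under the assumptions of Theorem~$\ref{th:main}$, for every $y\in\R^{n-1}$,
$$\mu_y(W_\mu(\lambda t))\ls e^{5n}\lambda\left(1+\frac{\log\lambda}{n-1}\right)^{n-1}\mu_y(W_\mu(t)).$$
\end{theorem}

The proof works with the depth of a point within its own vertical line,
\begin{equation}\label{eq:v}
v(y,s)=\min\left\{\int_{-\infty}^s f(y,r)\,dr,\ \int_s^{\infty}f(y,r)\,dr\right\},
\end{equation}
which we call the vertical depth. There are two steps. First, a half-space has little mass at the points where $v$ is far below its supremum on that half-space. Second, each such point lies in a half-space of much smaller measure, which we find by rotating the original one.

The first step rests on a standard dilation inequality for powers of a log-concave function, which is also used in the proof of \cite[Lemma~5.1]{GP}. Bounds of the same kind for the set where a log-concave density is small appear in Lov\'asz and Vempala \cite[Section~5]{LV}. Rotating a half-space is a classical device that goes back to Dupin; see \cite{NSW}. The closest relative of our second step is \cite[Proposition~3.3 and Theorem~3.5]{Pafis-covering}, where an infinitesimal rotation leads to the bound $f\ls4^nf(x)$ on a half-space of least measure through $x$. Here the rotation is finite, $v$ takes the place of $f$, and no minimizing half-space is needed.

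Section~\ref{sec:preliminaries} records the basic properties of $v$, and Section~\ref{sec:depth} carries out the two steps. Section~\ref{sec:doubling} deduces both theorems, and ends with a version of \eqref{eq:BL} that is linear in $\lambda$.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $d=n-1\gr1$. As in \cite{GP}, log-concave probability measures are assumed not to be supported on a hyperplane. By Borell's theorem \cite{Borell}, $\mu$ then has a log-concave density $f$. Such a density decays exponentially (see \cite[Lemma~2.2.1]{BGVV}), so every $\mu_y$ is a finite measure. By Fubini's theorem, $\mu(A)=\int_{\R^d}\mu_y(A)\,dy$.

An open half-space has the same measure as its closure, and a closed half-space is a decreasing intersection of open ones. Therefore,
\begin{equation}\label{eq:open}
q_\mu(x)=\inf\{\mu(H):H\text{ is an open half-space and }x\in H\}.
\end{equation}
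In particular, the sets $\{q_\mu<t\}$ are open, and the sets $W_\mu(t)$ are Borel. \emph{From now on, all half-spaces are open.}

We use Pr\'ekopa's theorem \cite[Theorem~6]{Prekopa} in the following form: if $F:\R^k\times\R\to[0,\infty)$ is log-concave, then so is $z\mapsto\int_\R F(z,r)\,dr$. Applied to the product of $f$ and the indicator function of a half-space $H$, it shows that $y\mapsto\mu_y(H)$ is log-concave.

\begin{lemma}\label{lem:v}
The vertical depth has the following properties.
\begin{enumerate}
\item[{\rm (i)}] The set $\{v>m\}$ is convex for every $m\gr0$.
\item[{\rm (ii)}] We have $\mu_y(\{v\ls m\})\ls2m$ for every $y\in\R^d$ and $m\gr0$.
\item[{\rm (iii)}] If a half-space $H$ contains $p=(y,s)$, and $0<m\ls v(p)$, then $\mu_y(H\cap\{v\ls m\})\gr m$. In particular, $\mu_y(H)\gr v(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two integrals in \eqref{eq:v} can be written as $\int_0^\infty f(y,s\mp r)\,dr$, so they are log-concave in $(y,s)$ by Pr\'ekopa's theorem. Thus $\{v>m\}$ is an intersection of two convex sets, which gives (i).

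For fixed $y$, the points where the first integral is at most $m$ form an initial segment of the vertical line, of mass at most $m$. The points where the second is at most $m$ form a final segment of mass at most $m$. This gives (ii).

For (iii), note that $H$ contains one of the two vertical half-lines starting at $p$. This half-line has mass at least $v(p)\gr m$. By continuity it contains a half-line of mass exactly $m$, and on the latter $v\ls m$.
\end{proof}

\section{Half-spaces and vertical depth}\label{sec:depth}

\subsection{A tail estimate}

For $\lambda>1$ set
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=2e^{2d}\lambda\left(1+\frac{\log\lambda}{d}\right)^d.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $\lambda>1$ and $m>0$. If a half-space $H$ contains a point $p$ with $v(p)\gr\Psi(\lambda)m$, then
$$\mu(H\cap\{v\ls m\})\ls\frac{\mu(H)}{\lambda}.$$
\end{lemma}

\begin{proof}
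Write $p=(y_0,s_0)$, $g(y)=\mu_y(H)$ and $R=\Psi(\lambda)/2$. By Lemma~\ref{lem:v}(iii) we have $2m\ls g(y_0)/R$. For $0<\delta<1$, Lemma~\ref{lem:v}(ii) and the log-concavity of $g$ give
$$\mu_y(H\cap\{v\ls m\})\ls\min\{g(y),2m\}\ls g(y)^\delta\left(\frac{g(y_0)}{R}\right)^{1-\delta}\ls R^{\delta-1}g\bigl(\delta y+(1-\delta)y_0\bigr).$$
Integrating over $y\in\R^d$, we get
$$\mu(H\cap\{v\ls m\})\ls R^{\delta-1}\delta^{-d}\mu(H).$$
Now put $a=(\log\lambda)/d$ and $\delta=1/(1+a)$. Since $R=\bigl(e^{2+a}(1+a)\bigr)^d\ls e^{2(1+a)d}$, we have $R^\delta\ls e^{2d}$. Hence $R^{\delta-1}\delta^{-d}\ls e^{2d}(1+a)^d/R=1/\lambda$.
\end{proof}

\subsection{Rotation of a half-space}

We now apply Lemma~\ref{lem:tail} twice, first to a given half-space and then to a rotated one.

\begin{proposition}\label{prop:rotation}
Let $\lambda>1$ and $t,m>0$. Let $H$ be a half-space with $\mu(H)<\lambda t$ that contains a point $p$ with $v(p)\gr\Psi(2\lambda)\Psi(2)m$. Then
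$$H\cap\{v\ls m\}\subseteq W_\mu(t).$$
\end{proposition}

\begin{proof}
If $\mu(H)\ls t$, then all of $H$ lies in $W_\mu(t)$, so assume that $\mu(H)>t$. Set $b=\Psi(2)m\gr m$. Lemma~\ref{lem:tail}, with $2\lambda$ and $b$ in place of $\lambda$ and $m$, gives
\begin{equation}\label{eq:small}
\mu(H\cap\{v\ls b\})<t/2.
\end{equation}

Fix $x\in H$ with $v(x)\ls m$. The set $\{v>m\}$ is convex and does not contain $x$. So there is a non-constant affine function $h_1$ with $h_1(x)=0$ and $h_1\ls0$ on $\{v>m\}$. Write $H=\{h_0>0\}$ with $h_0$ affine, and define
$$h_\tau=(1-\tau)h_0+\tau h_1,\qquad H_\tau=\{h_\tau>0\},\qquad 0\ls\tau\ls1.$$
Then $x\in H_\tau$ for $\tau<1$, and for every $\tau$ we have
\begin{equation}\label{eq:wedge}
H_\tau\setminus H\subseteq H_1\subseteq\{v\ls m\}.
\end{equation}
No $h_\tau$ vanishes identically, so $\mu(\{h_\tau=0\})=0$. By dominated convergence, $\tau\mapsto\mu(H\cap H_\tau)$ is therefore continuous. Its value at $0$ exceeds $t$, and its value at $1$ is less than $t/2$ by \eqref{eq:small} and \eqref{eq:wedge}. Choose $\tau\in(0,1)$ such that
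\begin{equation}\label{eq:half}
\mu(H\cap H_\tau)=t/2.
\end{equation}
This $H_\tau$ is neither empty nor all of $\R^n$, so it is a half-space.

Comparing \eqref{eq:small} with \eqref{eq:half}, we see that $H_\tau$ contains a point where $v>b=\Psi(2)m$. Hence Lemma~\ref{lem:tail} applies to $H_\tau$, with $2$ in place of $\lambda$. Together with \eqref{eq:wedge}, it yields
$$\mu(H_\tau)\ls\mu(H\cap H_\tau)+\mu(H_\tau\cap\{v\ls m\})\ls\frac t2+\frac{\mu(H_\tau)}{2}.$$
Thus $q_\mu(x)\ls\mu(H_\tau)\ls t$.
\end{proof}

\section{Doubling along lines}\label{sec:doubling}

\begin{proof}[Proof of Theorem~$\ref{th:line}$]
Fix $y$ and put $B=\Psi(2\lambda)\Psi(2)$. We claim that every point $p=(y,s)$ with $q_\mu(p)<\lambda t$ satisfies
\begin{equation}\label{eq:claim}
v(p)\ls B\,\mu_y(W_\mu(t)).
\end{equation}
We may assume that $v(p)>0$. By \eqref{eq:open}, some half-space $H$ with $\mu(H)<\lambda t$ contains $p$. Taking $m=v(p)/B$ in Proposition~\ref{prop:rotation} and in Lemma~\ref{lem:v}(iii), we get
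$$\mu_y(W_\mu(t))\gr\mu_y(H\cap\{v\ls m\})\gr m,$$
which is \eqref{eq:claim}.

By \eqref{eq:claim} and Lemma~\ref{lem:v}(ii), we have $\mu_y(\{q_\mu<\lambda t\})\ls2B\,\mu_y(W_\mu(t))$. Apply this with $\lambda'>\lambda$ in place of $\lambda$, and let $\lambda'$ decrease to $\lambda$. As $\Psi$ is continuous,
\begin{equation}\label{eq:general}
\mu_y(W_\mu(\lambda t))\ls2\Psi(2\lambda)\Psi(2)\,\mu_y(W_\mu(t)).
\end{equation}
Finally, $(1+(\log2)/d)^d\ls2$ implies $\Psi(2)\ls8e^{2d}$ and $\Psi(2\lambda)\ls4\Psi(\lambda)$. The factor in \eqref{eq:general} is thus at most $128e^{4d}\lambda(1+(\log\lambda)/d)^d$, and $128e^{4d}\ls e^{5n}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Integrating Theorem~\ref{th:line} over $y\in\R^d$ gives \eqref{eq:main}. For $0<\varepsilon\ls1$ and $a=(\log\lambda)/d$, we have $1+a\ls\varepsilon^{-1}(1+\varepsilon a)\ls\varepsilon^{-1}e^{\varepsilon a}$. Hence $(1+a)^d\ls\varepsilon^{-d}\lambda^\varepsilon$, which gives \eqref{eq:epsilon}. The last assertion follows from \eqref{eq:epsilon} with $\min\{\varepsilon,1\}$ in place of $\varepsilon$.
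\end{proof}

\begin{remark}\rm
The proof of \eqref{eq:general} works for any continuous function $\Psi\gr1$ for which Lemma~\ref{lem:tail} holds. If $\mu$ is uniform on a convex body $K$, one may take $\Psi(\lambda)=2n\lambda$. Indeed, in the notation of that lemma, $g$ is then concave on the projection $P$ of $K\cap H$ onto $\R^d$, and vanishes outside $P$. The region under its graph contains a cone with base $P$ and height $g(y_0)\gr v(p)$, so $\mu(H)\gr v(p)\operatorname{vol}_d(P)/n$. By Lemma~\ref{lem:v}(ii),
$$\mu(H\cap\{v\ls m\})\ls2m\operatorname{vol}_d(P)\ls\frac{2nm}{v(p)}\,\mu(H),$$
as required. Integrating \eqref{eq:general}, we obtain the following sharpening of \eqref{eq:BL}:
$$w_K(\lambda t)\ls32n^2\lambda\,w_K(t),\qquad\lambda>1,\ t>0.$$
\end{remark}

\footnotesize
\medskip

\noindent\textbf{2020 Mathematics Subject Classification.} Primary 52A23; Secondary 60D05, 60E15.

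\smallskip

\noindent\textbf{Keywords.} Wet part, half-space depth, log-concave measure, doubling inequality, Pr\'ekopa's theorem.

\end{document}
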